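\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\frH}{\mathfrak{H}}
\newcommand{\hH}{\widehat{\mathfrak{H}}}
\newcommand{\frN}{\mathfrak{N}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\dia}{\diamondsuit}

\begin{document}
\title{An infinite product for multiple zeta values\\
and a group law for the Drop 1 relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that all multiple zeta values are coefficients of one infinite
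product, taken in the Ihara group, of explicit noncommutative rational
functions. This extends the product formula for the gamma quotient in height one
to arbitrary indices, and solves in closed form the recursion of Hirose, Maesaka,
Seki and Watanabe for removing the entries $1$ from an index.
We deduce that the solutions of their Drop 1 relation which obey the
harmonic product on indices without ones form a group of special
automorphisms. It is defined over $\Z$, and over $\Q$ it is free on one
generator in each weight $\ge2$. Modulo $2$, the first two generators
produce the Grothendieck--Teichm\"uller Lie algebra.
\end{abstract}

\section{Introduction}
For positive integers $k_1,\ldots,k_r$ with $k_r\ge2$, the multiple zeta value
(MZV) is the number
\[\zeta(k_1,\ldots,k_r)=\sum_{0<n_1<\cdots<n_r}\frac1{n_1^{k_1}\cdots n_r^{k_r}}.\]
Kaneko and Yamamoto \cite{KY} found an elementary integral-series identity
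and conjectured that it accounts for every linear relation among these numbers.
Given either product formula, their identity is equivalent to the
regularized double shuffle relation of \cite{IKZ}, and with duality added it
implies Kawashima's relation \cite{K}.

Two kinds of results are sought for such a family of relations: a group law on
its solutions, and a description of all the solutions. For the double shuffle
relation, Racinet \cite{R} proved that the solutions with $\zeta(2)=0$ form a group
under the Ihara product. This group acts by special automorphisms \cite{EF,S},
but its size is unknown. For the associator relations, the size was recently
determined by the proof of the Deligne--Drinfeld conjecture \cite{OA,W,Hi}.
For the \emph{Drop 1 relation} of Hirose, Maesaka, Seki and Watanabe
\cite{HMSW} the size is known as well. This family contains the linear part of Kawashima's relation,
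and writes each MZV as an integral combination of those without ones. (An
earlier algorithm, with rational coefficients, is described by Ecalle \cite{E}.)
Its coefficients are defined by a recursion over subsets of the index.

In this paper we find a closed form and a group law for the Drop 1 relation.
Both come from a single series in noncommuting variables $x,y$:
\begin{equation}\label{eq:h}
h(t)=(1-tx)\bigl(\beta+t^2\beta yx\beta\bigr)(1-ty),\qquad
\beta=\sum_{i,j\ge0}\binom{i+j}{i}t^{i+j}x^iy^j.
\end{equation}
Our identity (Theorem \ref{thm:product}) says that $\zeta(k_1,\ldots,k_r)$ is the
coefficient of $yx^{k_1-1}\cdots yx^{k_r-1}$ in
\[\cdots\circ h(\tfrac13)\circ h(\tfrac12)\circ h(1),\]
where $\circ$ is the Ihara product. We then show that the series $h(t)$
generates a free group of special automorphisms, whose points are the
solutions of the Drop 1 relation that are multiplicative on indices without ones
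(Theorem \ref{thm:group}). It is not necessary to set $\zeta(2)=0$: the real
MZVs themselves give a point of this group.

We do not prove the conjecture of \cite{KY}, even for motivic MZVs, and we do not
deduce duality from the integral-series identity. The linear relations given by
our product are exactly those of \cite{HMSW}, and the finite sums in the proof
are theirs. What is new is the product, the resulting formula for the
coefficients, and the group structure.

The notation and the finite sums occupy \S\ref{sec:notation} and
\S\ref{sec:review}. The main theorems are stated in \S\ref{sec:main} and proved in
\S\ref{sec:proof}. In \S\ref{sec:grt} we compare them with the
Grothendieck--Teichm\"uller Lie algebra in characteristic two, and in
\S\ref{sec:appl} we read off two known identities from the product.

\section{Notation and algebraic setup}\label{sec:notation}
Let $\frH=\Z\langle x,y\rangle$. An index $\bk=(k_1,\ldots,k_r)$ is identified with
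the word $yx^{k_1-1}\cdots yx^{k_r-1}$, and the empty index with $1$. A word is
\emph{admissible} if it is $1$, or begins with $y$ and ends with $x$.
An index is \emph{without ones} if all its entries are at least $2$. The letter
$\bl=(l_1,\ldots,l_s)$ always denotes such an index, and $\frH^{\ge2}$ is the
$\Z$-span of these indices.

The harmonic product on $\frH^{\ge2}$ has unit $1$ and is given by
\[e_kv*e_lw=e_k(v*e_lw)+e_l(e_kv*w)+e_{k+l}(v*w),\qquad e_k=yx^{k-1}.\]
With deconcatenation of indices as coproduct, $\frH^{\ge2}$ is a Hopf algebra
\cite{Ho}. So, for a commutative ring $R$, the ring homomorphisms
$\chi\colon(\frH^{\ge2},*)\to R$ form a group $G(R)$ under
\[(\chi\chi')(\bl)=\sum_{i=0}^s\chi(l_1,\ldots,l_i)\,\chi'(l_{i+1},\ldots,l_s).\]
The graded dual of $\frH^{\ge2}$ is a free algebra on symbols $y_2,y_3,\ldots$, with
$1+\sum y_lt^l$ group-like. Over $\Q$, the coefficients of the logarithm of this
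series are primitive free generators. Hence $G_\Q$ is the free pro-unipotent
group on one generator in each weight $\ge2$.

Write $\hH=R\langle\!\langle x,y\rangle\!\rangle$, and let $\langle f,w\rangle$ be the
coefficient of the word $w$ in $f\in\hH$. The series in which no admissible word
occurs form the submodule
\[\frN=x\hH+\hH y.\]
For $g\in\hH$ with constant term $1$, let $\alpha_g$ be the continuous
automorphism of $\hH$ with $\alpha_g(x)=x$ and $\alpha_g(y)=gyg^{-1}$, and put
\[I_g(f)=\alpha_g(f)\,g\qquad(f\in\hH).\]
The \emph{Ihara product} $g\circ f=I_g(f)$ makes the series with constant term $1$
into a group, and
\begin{equation}\label{eq:ihara}
\alpha_g\alpha_f=\alpha_{g\circ f},\qquad I_gI_f=I_{g\circ f},\qquad
I_g(\frN)\subset\frN.
\end{equation}
The inclusion follows from $I_g(xf)=xI_g(f)$ and $I_g(fy)=I_g(f)y$.
Put $z=x-y$. We call $g$ \emph{special} if $\alpha_g(z)$ is conjugate to $z$ in $\hH$.

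\section{Review on multiple zeta diamond values}\label{sec:review}
For a positive integer $n$, define elements of $\Q\langle\!\langle x,y\rangle\!\rangle$ by
\[R_n=1+y(n-x)^{-1}=1+\sum_{k\ge1}\frac{yx^{k-1}}{n^k},\qquad
E_n=\Bigl(1-\frac yn\Bigr)^{-1}.\]
The truncated sum $\zeta_N(\bk)$, taken over $0<n_1<\cdots<n_r<N$, is
$\langle R_1\cdots R_{N-1},\bk\rangle$. Set $P_1=1$ and
\begin{equation}\label{eq:P}
P_N=(E_{N-1}R_1)(E_{N-2}R_2)\cdots(E_1R_{N-1}).
\end{equation}
In an admissible word of $P_N$, a letter $y$ taken from some $E_j$ is followed by
another $y$, so it represents an entry $1$. For admissible $\bk$, the
coefficient $\langle P_N,\bk\rangle$ is therefore
\[\zeta^\dia_N(\bk)=\sum_{J\subset\{i\mid k_i=1\}}\ \sum_{0<n_1\le\cdots\le n_r<N}\
\prod_{i\in J}\frac1{N-n_i}\prod_{i\notin J}\frac1{n_i^{k_i}},\]
where $n_i=n_{i+1}$ is allowed only for $i\in J$. This is the \emph{multiple zeta
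diamond value} of \cite[\S2]{HMSW}.

Since $k_r\ge2$, the contribution of a nonempty $J$ is at most
\[(1+\log N)^{r-2}\sum_{0<n\le n'<N}\frac1{(N-n)\,n'^2}
=O\Bigl(\frac{(\log N)^{r-1}}N\Bigr).\]
Hence
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\zeta^\dia_N(\bk)=\zeta(\bk).
\end{equation}

\begin{thm}[{\cite[\S2]{HMSW}}]\label{thm:HMSW}
For each admissible $\bk$ there are unique integers $c_{\bk;\bl}$, where $\bl$ has the
same weight as $\bk$, such that
$\zeta_N^\dia(\bk)=\sum_\bl c_{\bk;\bl}\,\zeta_N(\bl)$ for all $N$.
\end{thm}

A function $Z$ on admissible indices satisfies the \emph{Drop 1 relation} if
$Z(\bk)=\sum_\bl c_{\bk;\bl}Z(\bl)$ for all $\bk$. We use only the uniqueness in
Theorem \ref{thm:HMSW}, to identify our coefficients with the $c_{\bk;\bl}$.

\section{Main theorems}\label{sec:main}
The series $\beta$ in \eqref{eq:h} is characterized by
\begin{equation}\label{eq:beta}
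\beta=1+tx\beta+t\beta y.
\end{equation}
It follows that
\begin{align}
h(t)&=1+t^2x\beta y+t^2(1+t\beta y)\,yx\,(1+tx\beta)\notag\\
&=1+(xy+yx)t^2+(x^2y+xy^2+y^2x+yx^2)t^3+\cdots.\label{eq:expansion}
\end{align}
The coefficient of $t^l$ is homogeneous of degree $l$, so $t$ may be specialized
to any scalar. Define linear operators $Y_l$ on $\frH$, raising the degree by $l$, by
\[Y(t)=I_{h(t)}=\mathrm{id}+\sum_{l\ge2}Y_l\,t^l,\]
and put $Y_\bl=Y_{l_s}\cdots Y_{l_1}$, with $Y_\varnothing=\mathrm{id}$.

\begin{thm}\label{thm:product}
For every admissible index $\bk$ and every $N\ge1$,
\begin{equation}\label{eq:finite}
\zeta^\dia_{N+1}(\bk)=\bigl\langle h(\tfrac1N)\circ\cdots\circ h(\tfrac12)\circ h(1),\ \bk\bigr\rangle.
\end{equation}
In particular, the right-hand side tends to $\zeta(\bk)$ as $N\to\infty$.
\end{thm}

\begin{cor}\label{cor:closed}
The coefficients of the Drop 1 relation are
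$c_{\bk;\bl}=\langle Y_\bl(1),\bk\rangle$.
\end{cor}
\begin{proof}
By \eqref{eq:ihara}, the product in \eqref{eq:finite} is
$Y(\frac1N)\cdots Y(1)(1)=\sum_\bl\zeta_{N+1}(\bl)\,Y_\bl(1)$.
\end{proof}

\begin{ex}
Modulo $\frN$ we have $Y_l(1)\equiv\sum_{a=1}^{l-1}y^ax^{l-a}$ and
\begin{align*}
Y_3Y_2(1)&\equiv yxyx^2+y^2xyx-y^3x^2-y^2x^3,\\
Y_2Y_3(1)&\equiv yx^2yx+yxy^2x-y^3x^2-y^2x^3.
\end{align*}
In weight $5$ this gives $\zeta(1,2,2)=\zeta(2,3)$, $\zeta(2,1,2)=\zeta(3,2)$ and
\[\zeta(1,4)=\zeta(1,1,3)=\zeta(5)-\zeta(2,3)-\zeta(3,2).\]
The integral-series identity for the pair $(1,1),(2,1)$ in
\cite[\S4]{KY} then becomes $5\zeta(5)=4\zeta(2,3)+6\zeta(3,2)$. This is the one
further relation expected in weight $5$.
\end{ex}

For $\chi\in G(R)$, put
\[Y_\chi=\sum_\bl\chi(\bl)\,Y_\bl,\qquad\Phi_\chi=Y_\chi(1)\in\hH.\]
By Corollary \ref{cor:closed}, $\bk\mapsto\langle\Phi_\chi,\bk\rangle$ is the
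extension of $\chi$ to all admissible indices by the Drop 1 relation.

\begin{thm}\label{thm:group}
Let $R$ be any commutative ring and let $\chi,\chi'\in G(R)$.
\begin{enumerate}
\item[\rm(i)] $\langle\Phi_\chi,\bl\rangle=\chi(\bl)$ for every index $\bl$ without ones.
\item[\rm(ii)] $Y_\chi=I_{\Phi_\chi}$ and $\Phi_{\chi\chi'}=\Phi_{\chi'}\circ\Phi_\chi$.
\item[\rm(iii)] $\Phi_\chi$ is special: $x-\Phi_\chi y\Phi_\chi^{-1}$ is conjugate to $x-y$.
\end{enumerate}
Thus $\chi\mapsto\Phi_\chi$ is an anti-isomorphism of $G(R)$ onto a group of special
series under the Ihara product.
\end{thm}

\begin{rem}
For $\chi=\zeta\in G(\R)$, the series $\Phi_\zeta$ is the infinite product of the
introduction. Its coefficients at non-admissible words define a regularization of
MZVs, which begins $\Phi_\zeta=1+\zeta(2)(yx+xy)+\cdots$. The shuffle regularization
begins with $1+\zeta(2)(yx-xy)$ and is not special. Indeed, modulo commutators, its
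automorphism changes $z^2$ in degree $4$ by a nonzero multiple of $xyxy-x^2y^2$.
\end{rem}

\section{Proof of Theorem \ref{thm:product} and Theorem \ref{thm:group}}\label{sec:proof}
\subsection{Algebraic preliminaries}
Write $h=h(t)$, $\alpha=\alpha_h$ and
\[A=1-tx,\qquad m=A\beta=1+t\beta y.\]
The two expressions for $m$ agree by \eqref{eq:beta}. They show that $m$ commutes
with $\beta y$, and that
\begin{equation}\label{eq:Am}
Am-tmy=A(m-t\beta y)=A.
\end{equation}

\begin{lem}\label{lem:special}
We have $\alpha(y)Am=myA$ and $\alpha(z)Am=Amz$.
\end{lem}
\begin{proof}
From $\beta(1-ty)=1+tx\beta$ we get $1+t^2yx\beta=(1+ty\beta)(1-ty)$. Also
$\beta(1+ty\beta)=m\beta$. Therefore
\[h=A\beta(1+t^2yx\beta)(1-ty)=Am\beta(1-ty)^2,\]
and
\[\alpha(y)Am=Am\,\beta y\,\beta^{-1}=A\beta y\,m\beta^{-1}=myA.\]
Next, $[x,m]+my=tx\beta y-t\beta yx+A\beta y=\beta yA$. Hence
\[xAm-Amz=A\bigl([x,m]+my\bigr)=myA=\alpha(y)Am,\]
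which is the second assertion.
\end{proof}

The key step is that $\alpha$ interchanges the two factors in each bracket of
\eqref{eq:P}, and that the same $\alpha$ does this for all the brackets. Refactorization
of a product in the opposite order is a standard device in the theory of
Yang--Baxter maps; see \cite{V}.

\begin{lem}\label{lem:exchange}
Let $t=1/N$. For $0<n<N$ we have
\[\alpha(E_{N-n}R_n)=m\,R_nE_{N-n}\,m^{-1}.\]
\end{lem}
\begin{proof}
Put $v=n/N$, $D=v-tx$ and $S=v-t\alpha(z)$. Then
\[R_n=1+tyD^{-1}=(v-tz)D^{-1},\qquad\alpha(R_n)=SD^{-1},\]
and $E_{N-n}^{-1}$ is a scalar multiple of $1-v-ty$. So the claim is
\begin{equation}\label{eq:exchange}
\alpha(R_n)\,m\,(1-v-ty)=\alpha(1-v-ty)\,m\,R_n.
\end{equation}
By \eqref{eq:beta} we have $\beta(1-v-ty)=1-D\beta$. As $A$ commutes with $D$, the
left-hand side of \eqref{eq:exchange} is
\[SD^{-1}A(1-D\beta)=S(AD^{-1}-m).\]
On the right we use $\alpha(1-v-ty)=A-S$, and $Am(v-tz)=SAm$ from
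Lemma \ref{lem:special}. This gives
\[(A-S)mR_n=SAmD^{-1}-Sm(1+tyD^{-1})=S\bigl((Am-tmy)D^{-1}-m\bigr).\]
The two sides agree by \eqref{eq:Am}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:product}}
Let $t=1/N$. Applying Lemma \ref{lem:exchange} to each bracket of \eqref{eq:P}, we find
\[m^{-1}\alpha(P_N)\,m=R_1E_{N-1}R_2E_{N-2}\cdots R_{N-1}E_1.\]
This is $P_{N+1}$ without its first and last factors. Thus
\begin{equation}\label{eq:step}
P_{N+1}=(E_Nm^{-1})\,\alpha(P_N)\,(mR_N).
\end{equation}

Modulo $x\hH$ we have $m\equiv\beta\equiv(1-ty)^{-1}=E_N$, so
$E_Nm^{-1}\in1+x\hH$. Modulo $\hH y$ we have $\beta\equiv A^{-1}$, so
\begin{equation}\label{eq:right}
h=m(1+t^2yx\beta)(1-ty)\equiv m+t^2myxA^{-1}\pmod{\hH y}.
\end{equation}
Since $mR_N=m+tmy+t^2myxA^{-1}$, we obtain $mR_N\in h+\hH y$.
Now \eqref{eq:step} gives
\[P_{N+1}\equiv\alpha(P_N)\,h=I_{h(1/N)}(P_N)\pmod\frN.\]
Starting from $P_1=1$, formula \eqref{eq:finite} follows by induction and
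\eqref{eq:ihara}. The limit is given by \eqref{eq:limit}. \qed

\subsection{Proof of Theorem \ref{thm:group}}
Let $\mathfrak J$ be the closed two-sided ideal generated by $y^2$. The words
outside $\frN+\mathfrak J$ are exactly the indices without ones. The submodule
$\frN+\mathfrak J$ is stable under $I_h$, hence under every $Y_l$.

\begin{lem}\label{lem:ones}
We have $Y_\bl(1)\equiv\bl\pmod{\frN+\mathfrak J}$.
\end{lem}
\begin{proof}
Modulo $\mathfrak J$ we have $my\equiv y$. Then \eqref{eq:Am} gives $yAm\equiv yA$,
while Lemma \ref{lem:special} gives $\alpha(y)Am\equiv yA$. Hence
$\alpha(y)\equiv y$, and $I_h(w)\equiv wh$ for every word $w$.
The congruence \eqref{eq:right} holds for indeterminate $t$, and
$m\equiv1\pmod{\hH y}$. It follows that
\[I_h(w)\equiv w\bigl(1+t^2yxA^{-1}\bigr)\pmod{\frN+\mathfrak J}.\]
Thus $Y_l(w)\equiv wyx^{l-1}$, and the lemma follows by induction on the depth.
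\end{proof}

This proves (i). For (ii) and (iii) we reduce to finite products. With
commuting indeterminates $t_1,\ldots,t_N$, define $\chi_N\in G(\Z[t_1,\ldots,t_N])$ by
\[\chi_N(\bl)=\sum_{1\le n_1<\cdots<n_s\le N}t_{n_1}^{l_1}\cdots t_{n_s}^{l_s}.\]

\begin{lem}\label{lem:universal}
If a polynomial equation with integer coefficients in the values $\chi(\bl)$ holds
for all $\chi_N$, then it holds for every $\chi\in G(R)$ and every $R$.
\end{lem}
\begin{proof}
Expanding products by $*$, we can write the equation as $\chi(w)=0$, with
$w\in\frH^{\ge2}$ independent of $\chi$. For $N\ge s$, the coefficient of
$t_1^{l_1}\cdots t_s^{l_s}$ in $\chi_N(w)$ is $\langle w,\bl\rangle$. So $w=0$.
\end{proof}

We have $Y_{\chi_N}=Y(t_N)\cdots Y(t_1)$. By \eqref{eq:ihara},
\[\Phi_{\chi_N}=h(t_N)\circ\cdots\circ h(t_1),\qquad Y_{\chi_N}=I_{\Phi_{\chi_N}}.\]
For words $w,w'$, the coefficient
$\langle Y_\chi(w)-I_{\Phi_\chi}(w),w'\rangle$ is a polynomial with integer coefficients
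in finitely many $\chi(\bl)$, because $\Phi_\chi$ has constant term $1$.
Lemma \ref{lem:universal} gives $Y_\chi=I_{\Phi_\chi}$ for all $\chi$.
The definitions give $Y_{\chi\chi'}=Y_{\chi'}Y_\chi$, and applying this to $1$
completes the proof of (ii).

For (iii), put $u=Am(1+tz)$. Since $Am=1-tz+O(t^2)$, we have $u=1+O(t^2)$, and
$\alpha(z)u=uz$ by Lemma \ref{lem:special}. Define operators $Y'_l$ by
\[\alpha(f)\,u=f+\sum_{l\ge2}Y'_l(f)\,t^l,\]
and put $\Psi_\chi=\sum_\bl\chi(\bl)\,Y'_{l_s}\cdots Y'_{l_1}(1)$. We claim that
\begin{equation}\label{eq:conj}
\alpha_{\Phi_\chi}(z)\,\Psi_\chi=\Psi_\chi\,z.
\end{equation}
If $\alpha_\Phi(z)\Psi=\Psi z$ for some $\Phi$ and $\Psi$, then
\[\alpha_{h\circ\Phi}(z)\,\alpha(\Psi)u=\alpha(\Psi)\,\alpha(z)u=\alpha(\Psi)u\,z.\]
So \eqref{eq:conj} holds for $\chi_N$ by induction on $N$, and then for all $\chi$ by
Lemma \ref{lem:universal}. As $\Psi_\chi$ has constant term $1$, this proves (iii). \qed

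\section{Relationship with the Grothendieck--Teichm\"uller Lie algebra}\label{sec:grt}
In this section the coefficients are in $\F_2$. For $\psi\in\F_2\langle x,y\rangle$,
let $D_\psi$ be the derivation with $D_\psi(x)=0$ and $D_\psi(y)=[y,\psi]$, and put
\[s_\psi(f)=D_\psi(f)+f\psi,\qquad
\{\psi,\varphi\}=[\psi,\varphi]+D_\psi(\varphi)+D_\varphi(\psi).\]
Then $s_\psi(1)=\psi$ and $[s_\psi,s_\varphi]=s_{\{\psi,\varphi\}}$.
Let $\grt(\F_2)$ be the space of Lie polynomials over $\F_2$ satisfying the
antisymmetry, hexagon, cabling and pentagon equations, as in \cite[\S1]{W}.
The Deligne--Drinfeld conjecture is derived there from the following theorem.

\begin{thm}[{Willwacher \cite[\S1.1]{W}, after \cite{OA}}]\label{thm:W}
Under $\{\ ,\ \}$, the Lie algebra $\grt(\F_2)$ is freely generated by
$\sigma_3=[x+y,[x,y]]$ and $\sigma_{2n+3}=\{[x,y],\sigma_{2n+1}\}$ for $n\ge1$.
\end{thm}

The two polynomials in this theorem are the first two terms of our series $h(t)$.

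\begin{thm}\label{thm:grt}
The operators $Y_2,Y_3,\ldots$ freely generate an associative algebra over $\F_2$.
The map $\psi\mapsto s_\psi$ is an isomorphism of
$\F_2[x,y]\oplus\grt(\F_2)$ onto the Lie subalgebra generated by $Y_2$ and $Y_3$.
Here $\F_2[x,y]$ denotes the line spanned by the commutator $[x,y]$.
\end{thm}
\begin{proof}
The elements $Y_\bl(1)$ are linearly independent by Lemma \ref{lem:ones}, which
gives the first assertion. Modulo $2$, \eqref{eq:expansion} reads
$h=1+[x,y]t^2+\sigma_3t^3+\cdots$. As $h$ has no term in $t$, we get
$Y_2=s_{[x,y]}$ and $Y_3=s_{\sigma_3}$. The map $\psi\mapsto s_\psi$ is an injective Lie
homomorphism. By Theorem \ref{thm:W}, the Lie algebra generated by $[x,y]$ and
$\sigma_3$ is $\F_2[x,y]\oplus\grt(\F_2)$.
\end{proof}

\begin{cor}
For every $\psi\in\grt(\F_2)$ and every admissible $\bk$,
\[\langle\psi,\bk\rangle=\sum_{\bl}c_{\bk;\bl}\,\langle\psi,\bl\rangle,\]
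where $\bl$ runs only over the indices with entries in $\{2,3\}$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:grt}, $\psi=s_\psi(1)$ is a linear combination of the $Y_\bl(1)$
for these $\bl$. The coefficients are $\langle\psi,\bl\rangle$ by Lemma \ref{lem:ones}.
Now apply Corollary \ref{cor:closed}.
\end{proof}

\section{Duality and the height one formula from the product}\label{sec:appl}
We end with two known identities, which can now be read off from a single factor.
Let $\tau$ be the anti-automorphism that exchanges $x$ and $y$.

\begin{prop}
We have $c_{\tau(\bk);\bl}=c_{\bk;\bl}$. In particular, $\zeta(\tau(\bk))=\zeta(\bk)$.
\end{prop}
\begin{proof}
By \eqref{eq:h}, both $\beta$ and $h$ are fixed by $\tau$. For an admissible word,
\[I_h(y^{a_1}x^{b_1}\cdots y^{a_j}x^{b_j})
=h\,y^{a_1}h^{-1}x^{b_1}h\cdots h\,y^{a_j}h^{-1}x^{b_j}h.\]
So $I_h$ commutes with $\tau$ on $\hH/\frN$, and Corollary \ref{cor:closed} applies.
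\end{proof}

\begin{prop}
For commuting variables $X,W$, we have
\[1-\sum_{a,b\ge1}\zeta(\underbrace{1,\ldots,1}_{a-1},b+1)\,W^aX^b
=\prod_{n=1}^\infty\Bigl(1-\frac{WX}{(n-W)(n-X)}\Bigr).\]
\end{prop}
\begin{proof}
Work modulo $\frN$ and the words containing $y,x,y,x$ as a subsequence. This
submodule is stable under $I_h$, which only inserts letters. The remaining words
are $1$ and $y^ax^b$ with $a,b\ge1$.

Put $q=t^2(1-ty)^{-1}yx(1-tx)^{-1}$. Modulo the ideal generated by $xy$, formula
\eqref{eq:expansion} gives $h\equiv1+q$, and so $h^{-1}\equiv1-q$. Also $h=1$ if
$x=0$ or $y=0$. In our quotient it follows that
\[I_h(1)=1+q,\qquad I_h(y^ax^b)=y^a(1-q)x^b.\]
Identify $y^ax^b$ with $W^aX^b$. If $I_h(1+F)=1+F'$, with $F$ and $F'$ having no
constant term, then $1-F'=(1-q)(1-F)$. The result follows from
Theorem \ref{thm:product}.
\end{proof}

The product equals $\Gamma(1-W)\Gamma(1-X)/\Gamma(1-W-X)$, which gives the formula
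of Aomoto and Drinfeld. Multiplied out, it gives the formula of Kaneko and Sakata
\cite{KS}.

\begin{rem}
The conjecture of \cite{KY} predicts that the relations of
Corollary \ref{cor:closed} follow from the integral-series identity. We have not
been able to prove this, nor to decide whether the two families together give all
relations among motivic MZVs.
\end{rem}

\end{document}
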